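\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of Freiman's $3k-4$ Theorem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Couvreur and Z\'emor proved that a $k$-dimensional space of functions
that contains the constants, and whose square has dimension at most
$3k-4$, generates a function field of small genus and has small
codimension in a Riemann--Roch space. We give a short proof of their
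theorem, over every perfect field. We work with a function $x$ of the
space whose coordinates are indeterminates. The field extension defined
by $x$ has no proper intermediate field of finite degree, so that the
Cauchy--Davenport inequality applies to it and there is no stabiliser to
study.
\end{abstract}

\maketitle

\section{Introduction}

Let $F/K$ be a field extension. For $K$-subspaces $S,T$ of $F$, write
$ST$ for the space spanned by $\{st : s\in S,\ t\in T\}$. Several theorems
on the cardinality of sumsets have counterparts for the dimension of such
products, notably Kneser's Theorem \cite{hlx02,bsz18}. This article
concerns Freiman's $3k-4$ Theorem \cite{f73}: a set $A$ of $k$ integers
with $|A+A|=2k-1+\gamma$ and $\gamma\leq k-3$ lies in an arithmetic
progression with $k+\gamma$ terms. Its counterpart, in which progressions
become Riemann--Roch spaces, is due to Couvreur and Z\'emor.

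\begin{theorem}[\cite{cz24}]\label{thm:main}
Let $F/K$ be a field extension, where $K$ is perfect and algebraically
closed in $F$. Suppose that $F=K(S)$ for a $K$-subspace $S\supset K$ of
finite dimension $k$, and that
\[
  \dim_K S^2=2k-1+\gamma,\qquad 0\leq\gamma\leq k-3.
\]
Then $F/K$ is a function field in one variable, of genus $g\leq\gamma$,
and $F$ has a divisor $D$ such that $S\subset\RR(D)$ and
$\dim_K\RR(D)-k\leq\gamma-g$.
\end{theorem}

The statement goes back to a conjecture of Bachoc, Couvreur and Z\'emor
\cite{bcz18}, who settled the case $\gamma\leq1$ and deduced the assertion
on the transcendence degree from Freiman's Lemma on sumsets in $\Z^d$.
Wessel \cite{w24} treated $\gamma=2$ for rational function fields. The
structure of $S^2$ itself has since been studied by Tan{\i}sal{\i} and
Wessel \cite{tw26}.

The proof in \cite{cz24} follows Lev and Smeliansky's proof of the
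additive theorem \cite{ls95}. It selects a function $x\in S$ and applies
Kneser's Theorem to $F/K(x)$, which produces an intermediate field $L$.
The case $L=F$ is quickly dealt with. Most of the work goes into excluding
$K(x)\subsetneq L\subsetneq F$, by means of evaluation at a split place,
Galois theory, and a combinatorial decomposition of $LS$
\cite[\S\S4--5]{cz24}.

We keep the dimension count and the final appeal to Riemann--Roch of
\cite[\S3]{cz24}, but we take for $x$ a \emph{generic} element of $S$. The
difficult case then cannot arise, because there is no field in between.
The same argument gives the transcendence degree, and it runs directly
over $K$, without passing to an algebraic closure. We use neither Kneser's
Theorem nor any result of \cite{bcz18,cz24}. The only outside results are
the textbook facts stated in Section~\ref{sec:background}.

\section{Overview}

\subsection{The additive case}
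Let $A$ be as in Freiman's Theorem, with $\min A=0$ and $\max A=m$, and
let $\tilde A$ be its image in $\Z/m\Z$. The argument of \cite{ls95}
starts from
\begin{equation}\label{eq:additive}
  |\tilde A|=k-1,\qquad
  |\tilde A+\tilde A|\leq k-1+\gamma<2|\tilde A|-1.
\end{equation}
If $m$ happens to be prime, the Cauchy--Davenport inequality forces
$\tilde A+\tilde A=\Z/m\Z$. Hence $m\leq k-1+\gamma$, and the proof is
over. All the difficulty comes from the subgroups of $\Z/m\Z$.

\subsection{The function field setting}
With functions, one can always get into the prime case. Take a basis
$1,e_1,\dots,e_n$ of $S$, adjoin indeterminates $t=(t_1,\dots,t_n)$ to the
constants, and let $x=t_1e_1+\dots+t_ne_n$. The group $\Z/m\Z$ is replaced
by the extension $F(t)/K(t,x)$. We check the analogue of
\eqref{eq:additive}, and we show that this extension has no proper
intermediate field of finite degree. The Cauchy--Davenport inequality then
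bounds its degree by $k-1+\gamma$.

\subsection{A geometric comment}
When $S$ maps a curve to projective space, our extension describes the
intersection of the curve with the generic hyperplane. Estimating
$\dim_KS^2$ through such a section is Castelnuovo's method. In
characteristic zero, the degree bound \eqref{eq:degD} below follows from
his count of quadrics and the General Position Theorem
\cite[Ch.~III]{acgh85}. General position can fail in characteristic $p$,
and Castelnuovo-type estimates then require a further study of the
configurations that occur, see \cite{r87,b89,bm}.

The absence of intermediate fields is a more basic property, valid in
every characteristic, and it is classical too. For curves it follows from
the double transitivity of the monodromy of hyperplane sections (see
\cite[Lem.~2.2]{k18}), and in higher dimension it is a form of Bertini's
Theorem \cite{j83}. Our proof of it puts into algebra the usual
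observation that hyperplanes marked with two distinct points of a variety
form an irreducible family. The contribution of the present article is to
notice that, thanks to the Cauchy--Davenport inequality, this property is
all that Theorem~\ref{thm:main} requires.

\subsection{Organisation of the article}
Section~\ref{sec:setup} introduces $x$ and carries out the dimension
count. Section~\ref{sec:subfields} rules out intermediate fields, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Setting up the proof of Theorem~\ref{thm:main}: the generic
function $x$}\label{sec:setup}

Throughout, $K,F,S,k,\gamma$ are as in Theorem~\ref{thm:main}. Since
$k\geq3$, the extension $F/K$ is transcendental.

\subsection{Background and notation}\label{sec:background}

\subsubsection{Valuations}\label{sec:val}
Let $v$ be a valuation of $F$, of any rank, with residue field $F_v$. For
a polynomial $f\in F[t]$ in one or several variables, let $v(f)$ be the
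least valuation of its coefficients. Gauss's Lemma says that
$v(f_1f_2)=v(f_1)+v(f_2)$. This defines the \emph{Gauss extension} of $v$
to $F(t)$, whose residue field is $F_v(t)$ \cite[Ch.~VI, \S10.1]{bouAC}.
An element of $F$ on which every valuation trivial on $K$ is non-negative
is algebraic over $K$ \cite[Cor.~5.22]{am69}, so in our setting it belongs
to $K$.

\subsubsection{Separable extensions}\label{sec:sep}
A finitely generated extension $M/E$ is \emph{separable} if it has a
separating transcendence basis. We use three standard facts, see
\cite[Ch.~V, \S\S15--17]{bouA} and \cite[Ch.~VIII, \S\S4--5]{l02}.
\begin{enumerate}
\item[(a)] If $M/E$ is separable, then $M\otimes_EM$ has no non-zero
  nilpotent element.
\item[(b)] If $M/E$ is separable of transcendence degree $r$, then the
  space of $E$-derivations of $M$ has dimension $r$ over $M$. Elements
  $y_1,\dots,y_r$ form a separating transcendence basis if and only if
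  $dy_1,\dots,dy_r$ form a basis of the dual space $\Omega_{M/E}$.
\item[(c)] Since $K$ is perfect, $F/K$ is separable. Since moreover $K$ is
  algebraically closed in $F$, the ring $F\otimes_KF$ is an integral
  domain.
\end{enumerate}

\subsubsection{Function fields in one variable}
In any such field $M/K'$, if $P_1,\dots,P_r$ are distinct poles of a
function $x$, then \cite[Prop.~1.3.3]{s09}, applied to $1/x$, gives
\begin{equation}\label{eq:poles}
  \sum_j -v_{P_j}(x)\deg P_j\leq[M:K'(x)].
\end{equation}
If $F/K$ is a function field in one variable, with genus $g$ and canonical
divisor $W$, the Riemann--Roch Theorem \cite[\S1.5]{s09} states that, for
every divisor $D$,
\begin{equation}\label{eq:RR}
  \dim_K\RR(D)=\deg D+1-g+\dim_K\RR(W-D),\qquad \dim_K\RR(W)=g.
\end{equation}

\subsection{The Cauchy--Davenport inequality}
The next lemma is well known, as is its proof by the linear version of
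Dyson's transform, see \cite{hlx02,el09}.

\begin{lemma}\label{lem:CD}
Let $M/E$ be a field extension in which every intermediate field of finite
degree over $E$ equals $E$ or $M$. If $A,B$ are non-zero
finite-dimensional $E$-subspaces of $M$ and $AB\neq M$, then
\[
  \dim_EAB\geq\dim_EA+\dim_EB-1.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim_EB$, and rescale $B$ so that $1\in B$. If
$AB\subset A$, then $A$ is stable under the ring $E[B]$. This ring is
therefore finite-dimensional, hence a field, and it is not $M$ because
$A\neq M$. So $B=E$ and the inequality holds.

Otherwise, pick $a\in A$ with $aB\not\subset A$, and set $A'=A+aB$ and
$B'=B\cap a^{-1}A$. Then $1\in B'\subsetneq B$ and $A'B'\subset AB$. Since
$aB'=A\cap aB$, we also have $\dim_EA'+\dim_EB'=\dim_EA+\dim_EB$. The
induction hypothesis for $A',B'$ gives the result.
\end{proof}

\subsection{The function $x$ and the spaces $ES$ and $ES^2$}
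Fix a basis $e_0=1,e_1,\dots,e_n$ of $S$, where $n=k-1$. Let
$t=(t_1,\dots,t_n)$ be indeterminates over $F$, and from now on set
\[
  x=t_1e_1+\dots+t_ne_n,\qquad K'=K(t),\qquad E=K'(x),\qquad M=F(t).
\]
We write $ES$ and $ES^2=(ES)^2$ for the $E$-subspaces of $M$ spanned by
$S$ and $S^2$.

\begin{lemma}\label{lem:ES}
The function $x$ is transcendental over $K'$, and $\dim_EES\geq k-1$.
\end{lemma}

\begin{proof}
Let $f\in F[t,X]$ have its coefficients in $Ke_0+\dots+Ke_{n-1}$, and
suppose that $f(t,x)=0$. It suffices to show that $f=0$: after clearing
denominators, this says that $x$ is transcendental over $K'$ and that
$e_0,\dots,e_{n-1}$ are linearly independent over $E$.

Since $x$ is a root of $f$, we have $f=hq$ with $h=X-\sum_it_ie_i$ and
$q\in F[t,X]$. The coefficients of $h$ span $S$, and those of $f$ lie in
$S$. So every valuation $v$ of $F$ trivial on $K$ satisfies
$v(f)\geq v(h)$, that is, $v(q)\geq0$. By Section~\ref{sec:val}, $q$ has
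its coefficients in $K$. The component of $f=hq$ along $e_n$ is thus
$-t_nq$. It is zero by assumption, so $q=0$ and $f=0$.
\end{proof}

\begin{lemma}\label{lem:ES2}
We have $\dim_EES^2\leq\dim_KS^2-k=k-1+\gamma$.
\end{lemma}

\begin{proof}
The extension $E/K$ is purely transcendental, so $E\otimes_KF$ is an
integral domain. The multiplication map $E\otimes_KF\to M$ sends
$E\otimes_KS^2$ onto $ES^2$, and it kills the non-zero element
$\eta=x\otimes1-\sum_it_i\otimes e_i$ of $E\otimes_KS$. It therefore kills
$\eta\cdot(E\otimes_KS)$, which is an $E$-subspace of $E\otimes_KS^2$ of
dimension $k$.
\end{proof}

\section{The intermediate fields of $M/E$}\label{sec:subfields}

The goal of this section is to show that Lemma~\ref{lem:CD} applies to
$M/E$.

\begin{proposition}\label{prop:subfields}
If $L$ is a field with $E\subset L\subsetneq M$ and $[L:E]<\infty$, then
$L=E$.
\end{proposition}

We first check separability, which is automatic in characteristic zero.

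\begin{lemma}\label{lem:sep}
The extension $M/E$ is separable.
\end{lemma}

\begin{proof}
A separating transcendence basis of $F/K$ is also one of $M/K'$. Let
$\partial$ be a non-zero $K$-derivation of $F$, extended to $M$ by
$\partial t_i=0$. The $e_i$ generate $F$, so
$\partial x=\sum_it_i\,\partial e_i\neq0$. Hence $dx\neq0$ can be
completed to a basis $dx,dy_2,\dots,dy_r$ of $\Omega_{M/K'}$. By
\ref{sec:sep}(b), $y_2,\dots,y_r$ is a separating transcendence basis of
$M$ over $K'(x)=E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subfields}]
Since $M=E(e_1,\dots,e_n)$, some $e_i$ lies outside $L$, say
$e_1\notin L$. Set
\[
  R=M\otimes_EM,\qquad \delta_i=e_i\otimes1-1\otimes e_i.
\]

\emph{The ring $R[1/\delta_1]$ has no zero divisors.} We have
$F[t]\otimes_{K[t]}F[t]=(F\otimes_KF)[t]$. Taking the tensor product over
$K[t,x]$ instead adds the single relation $x\otimes1=1\otimes x$, so
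\[
  F[t]\otimes_{K[t,x]}F[t]
  =(F\otimes_KF)[t]\big/(t_1\delta_1+\dots+t_n\delta_n).
\]
The ring $R$ is a localisation of this one, because $M$ and $E$ are the
fraction fields of $F[t]$ and $K[t,x]$. Once $\delta_1$ is inverted, the
relation simply eliminates $t_1$. Thus $R[1/\delta_1]$ is a localisation
of $(F\otimes_KF)[1/\delta_1][t_2,\dots,t_n]$, which is an integral domain
by \ref{sec:sep}(c).

\emph{The subring $L\otimes_EL$ of $R$ injects into $R[1/\delta_1]$.} Let
$c\in L\otimes_EL$ be killed by a power of $\delta_1$. Then $\delta_1c$ is
nilpotent, so $\delta_1c=0$ by Lemma~\ref{lem:sep} and \ref{sec:sep}(a).
As $e_1\notin L$, there is an $L$-linear form $\varphi:M\to L$ with
$\varphi(1)=0$ and $\varphi(e_1)=1$. Writing $c=\sum_ja_j\otimes b_j$ with
$a_j,b_j\in L$, we get
\[
  0=(\varphi\otimes\mathrm{id})(\delta_1c)
   =\sum_j\varphi(e_1a_j)\otimes b_j-\sum_j\varphi(a_j)\otimes e_1b_j=c.
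\]

It follows that $L\otimes_EL$ is an integral domain of finite dimension
over $E$, hence a field. The multiplication map $L\otimes_EL\to L$ is then
injective, so $[L:E]^2\leq[L:E]$ and $L=E$.
\end{proof}

\begin{remark}
The indeterminates cannot always be replaced by elements of $K$. Let $K$
be algebraically closed of characteristic $2$ and let
$S=\langle1,z,z^2,z^4\rangle\subset K(z)$, so that $\dim_KS^2=8=3k-4$. Up
to scaling and adding a constant, a function of $S$ of degree $4$ has the
form $u=z^4+az^2+bz$. If $\alpha^3+a\alpha=b$ and $y=z^2+\alpha z$, then
$u=y^2+(\alpha^2+a)y$, and $K(u)\subsetneq K(y)\subsetneq K(z)$.
\end{remark}

\section{From Proposition~\ref{prop:subfields} to
Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The transcendence degree}
Since $\gamma\leq k-3$, Lemmas~\ref{lem:ES} and~\ref{lem:ES2} give
\[
  \dim_EES^2\leq k-1+\gamma<2(k-1)-1\leq2\dim_EES-1.
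\]
By Proposition~\ref{prop:subfields} we may apply Lemma~\ref{lem:CD} with
$A=B=ES$, and it forces $ES^2=M$. Therefore
\begin{equation}\label{eq:degM}
  [M:K'(x)]\leq k-1+\gamma.
\end{equation}
In particular $F(t)/K(t)$ has transcendence degree $1$, and so does $F/K$.

\subsection{The divisor $D$}
For each place $P$ of $F/K$ let $m_P=-\min_{0\leq i\leq n}v_P(e_i)\geq0$,
and set $D=\sum_Pm_PP$, so that $S\subset\RR(D)$. The Gauss extension of
$v_P$ defines a place $P'$ of $M/K'$ of the same degree as $P$, and
distinct places $P$ give distinct places $P'$. If $m_P>0$, then
$v_{P'}(x)=\min_{i\geq1}v_P(e_i)=-m_P$. From \eqref{eq:poles} and
\eqref{eq:degM} we obtain
\begin{equation}\label{eq:degD}
  \deg D\leq k-1+\gamma\leq2k-4.
\end{equation}

\subsection{The genus and the codimension}
We finish with the classical argument behind Clifford's Theorem. Let
$\ell=\dim_K\RR(D)\geq k$ and $\ell'=\dim_K\RR(W-D)$, and suppose that
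$\ell'>0$. Lemma~\ref{lem:CD} applies to $F/K$, because $K$ is
algebraically closed in $F$. Since $\RR(D)\RR(W-D)\subset\RR(W)\neq F$, it
gives $g\geq\ell+\ell'-1$. By \eqref{eq:RR},
\[
  \deg D=\ell-\ell'+g-1\geq2\ell-2\geq2k-2,
\]
which contradicts \eqref{eq:degD}. Hence $\ell'=0$, and \eqref{eq:RR} and
\eqref{eq:degD} yield
\[
  k\leq\dim_K\RR(D)=\deg D+1-g\leq k+\gamma-g.
\]
Thus $g\leq\gamma$ and $\dim_K\RR(D)-k\leq\gamma-g$.
Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
Perfectness served only to ensure that $F/K$ is separable. The proof
therefore holds over an arbitrary field $K$, provided that $F/K$ is
separable and $K$ is algebraically closed in $F$.
\end{remark}

\end{document}
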